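\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem,hyperref}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{maintheorem}{Main Theorem}
\renewcommand{\themaintheorem}{\Roman{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\setlist[enumerate]{label=\textit{\roman*.)},itemsep=1pt,topsep=3pt}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Tp}{T_{\mathrm{poly}}}
\newcommand{\Dp}{D_{\mathrm{poly}}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Lie}{\mathscr{L}}
\newcommand{\Sym}{\mathrm{S}}
\newcommand{\hkr}{\mathrm{hkr}}
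\newcommand{\ad}{\mathrm{ad}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\lin}{\mathrm{lin}}
\newcommand{\blank}{\,\cdot\,}
\newcommand{\hD}{\widehat{D}}

\title{Quantization of the Momentum Map via Gauge Fixing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Esposito, Nest, Schnitzer and Tsygan on
$\g$-adapted formality and on the classification of invariant star products with
quantum momentum maps. The proof applies to every action that preserves an affine
connection, in particular to every proper action.
\end{abstract}

\tableofcontents

\section{Introduction}

The subject of this note is the quantization of momentum maps on Poisson manifolds, in
the sense of formal deformation quantization \cite{BFFLS}. Kontsevich's formality
theorem \cite{Kon} classifies the star products on a manifold $M$ by formal Poisson
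structures. If a Lie group $G$ acts on $M$ and preserves a connection, Dolgushev's
globalization \cite{Dol05} does the same for invariant star products. For phase space
reduction one needs an \emph{equivariant star product}, that is, an invariant star
product together with a quantum momentum map. On symplectic manifolds such pairs were
classified by Reichert and Waldmann \cite{RW}.

On a Poisson manifold, the classical and the quantum pairs are Maurer--Cartan elements
of two curved Lie algebras, whose curvature consists of the fundamental vector fields
$\xi_M$, $\xi\in\g$, see \cite{EdKS,EKS}. The equivariant formality conjectured by
Tsygan and Nest compares these two algebras. Esposito, de Kleijn and Schnitzer
\cite{EdKS} proposed to obtain it from Dolgushev's morphism. For a formality morphism
$F$ to respect the curvature, however, one needs
\begin{equation}\label{eq:adapted}
  F_1(\xi_M)=\Lie_{\xi_M}
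  \qquad\text{and}\qquad
  F_{n+1}(\xi_M\vee\blank)=0\quad\text{for all } n\geq1,\ \xi\in\g,
\end{equation}
and the second condition is not verified in \cite{EdKS}. Esposito, Nest, Schnitzer and
Tsygan \cite{ENST} call a morphism satisfying \eqref{eq:adapted} \emph{$\g$-adapted}.
They construct one when $M$ is \emph{equivariantly projective}
(Definition~\ref{def:proj}), and leave general proper actions as an expected extension.
Their proof uses Tamarkin's $G_\infty$-structure on Hochschild cochains, a refinement of
the zig-zag of \cite{DTT}, explicit contractions of complexes built on cofree Lie
coalgebras, and a theory of $\g$-adapted quasi-inverses.

We prove the two main theorems of \cite{ENST} without these tools, and under a weaker
hypothesis.

\begin{maintheorem}\label{main1}
Let $G$ act on $M$ preserving an affine connection. This holds if $M$ is equivariantly
projective, and also if the action is proper. Then there is a $G$-equivariant,
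$\g$-adapted $L_\infty$-morphism
\[
  F\colon \Tp(M)\longrightarrow\Dp(M)
\]
with $F_1=\hkr$. Its Taylor coefficients are multidifferential operators, hence local.
\end{maintheorem}

\begin{maintheorem}\label{main2}
For such an action, $F$ induces a bijection from the equivalence classes of
$G$-invariant formal Poisson structures with formal momentum maps to the equivalence
classes of equivariant star products.
\end{maintheorem}

The strategy is the following. Applying Kontsevich's morphism in normal coordinates
around each point gives a morphism $W$ with values in differential forms. For a vector
field $X$ preserving the connection, inserting $X$ as an argument of $W$ is the same, up
to sign, as contracting the resulting form with $X$. A unique gauge transformation with
values in the image $K$ of the Koszul operator $y^i\iota_{\partial/\partial x^i}$ turns
$W$ into a morphism $F$ with values in $\Dp(M)$. Since contractions anticommute,
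$\iota_X$ preserves $K$, and this forces $F$ to inherit the relation between insertion
and contraction. The values of $F$ are $0$-forms, so the relation becomes
\eqref{eq:adapted}.

The morphism $W$, and the idea of correcting it by gauge transformations, are due to
Dolgushev \cite{Dol05}; see also \cite{KS}. The description of the Fedosov connection
\cite{Fed} by the exponential map follows \cite{CF}. Equation~\eqref{eq:cartan} is the
commutative analogue of the deformed Cartan formula used in the symplectic case
\cite{MN,RW}, and Lemma~\ref{lem:gauge} is a version of the Kuranishi slice \cite{GM}.
What we add is the relation \eqref{eq:insert} and the proof that gauge fixing preserves
it (Proposition~\ref{prop:horizontal}). The only deep result we use is Kontsevich's
theorem for $\mathbb{R}^m$, and no result of \cite{ENST} is used.

Section~\ref{sec:prelim} fixes conventions and states the quoted results.
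Section~\ref{sec:fedosov} constructs $K$ and $W$, and Section~\ref{sec:gauge} contains
the gauge fixing argument. Both main theorems are deduced in
Section~\ref{sec:formality}.

\section{Preliminaries}\label{sec:prelim}

We work over $\K=\mathbb{R}$ or $\mathbb{C}$ and use the Koszul sign rule.

\subsection{$L_\infty$-morphisms}

Let $T$ and $L$ be differential graded Lie algebras (DGLAs), with differentials denoted
by $D$. The symmetric coalgebra $\Sym(T[1])$, with shuffle coproduct $\Delta$, carries
the codifferential $Q$ with components $Q_1=-D$ and
$Q_2(\alpha\vee\beta)=-(-1)^{|\alpha|}[\alpha,\beta]$, where $|\alpha|$ is the degree in
$T[1]$. The space $\mathrm{Hom}(\Sym(T[1]),L)$ is a DGLA with
\[
  \hD f=D\circ f-(-1)^{|f|}f\circ Q,
  \qquad
  [f,f']=[\blank,\blank]\circ(f\otimes f')\circ\Delta .
\]
We write $f_n$ for the restriction of $f$ to $\Sym^n(T[1])$ and call $n$ the
\emph{arity}. In particular $f_0=f(1)$. An \emph{$L_\infty$-morphism} $T\to L$ is an
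element $W$ of degree one with $W_0=0$ and $\hD W+\frac12[W,W]=0$.

Given such a $W$ and an element $u$ of degree zero with $u_0=0$, the \emph{gauge flow}
\begin{equation}\label{eq:flow}
  \frac{\dd}{\dd t}W^t=-\hD u-[W^t,u],\qquad W^0=W,
\end{equation}
has a unique solution. It is found arity by arity and is polynomial in $t$ in each
arity. Every $W^t$ is an $L_\infty$-morphism, because $R^t=\hD W^t+\frac12[W^t,W^t]$
solves $\frac{\dd}{\dd t}R^t=-[R^t,u]$ with $R^0=0$.

We quote two standard facts about an $L_\infty$-morphism $F\colon T\to L$. Put
$F_*B=\sum_{k\geq1}\frac1{k!}F_k(B^{\vee k})$ for $B$ of degree one.

\begin{proposition}[Twisting, {\cite[Section~2.3]{Dol06}}]\label{prop:twist}
Let $B\in T^1$ be a Maurer--Cartan element such that $F_k(B^{\vee j}\vee\blank)=0$ for
all large $j$. Then the maps $c\mapsto\sum_{k\geq0}\frac1{k!}F_{k+n}(B^{\vee k}\vee c)$,
$n\geq1$, are the Taylor coefficients of an $L_\infty$-morphism
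$(T,D+[B,\blank])\to(L,D+[F_*B,\blank])$.
\end{proposition}

\begin{theorem}[{\cite[Section~4.4]{Kon}, \cite{DR}}]\label{thm:GM}
If $F_1$ is a quasi-isomorphism, then $F_*$ induces a bijection between the gauge
equivalence classes of Maurer--Cartan elements of $\hbar T[[\hbar]]$ and those of
$\hbar L[[\hbar]]$.
\end{theorem}

\subsection{Local formality}

Let $M$ be a manifold of dimension $m$. We denote by $\Tp(M)$ the DGLA of multivector
fields, with zero differential, and by $\Dp(M)$ the DGLA of multidifferential operators
vanishing on constants. The differential of the latter is $\partial=[\mu,\blank]$, where
$\mu$ is the pointwise product. Signs are those of \cite{BDW,ENST}. Thus the bracket
with a vector field is the Lie derivative, and $[P,f](h)=P(h,f)-P(f,h)$ for a
bidifferential operator $P$ and functions $f,h$. We identify a vector field with its
image under the Hochschild--Kostant--Rosenberg map $\hkr$.

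Let $\cT$ and $\cD$ be the analogous DGLAs in variables $y^1,\dots,y^m$, with
coefficients in $\K[[y]]$.

\begin{theorem}[Kontsevich {\cite[Sections~6 and~7]{Kon}}, see also
{\cite[Theorem~1]{Dol05}}]\label{thm:kon}
There is an $L_\infty$-morphism $\cU\colon\cT\to\cD$ with the following properties.
\begin{enumerate}[label=\textup{(K\arabic*)}]
\item $\cU_1=\hkr$, and each $\cU_n$ is a finite sum of constant-coefficient
  differential expressions in its arguments.
\item $\cU$ is $\mathrm{GL}_m(\mathbb{R})$-equivariant.
\item For $n\geq2$, $\cU_n$ vanishes if all of its arguments are vector fields.
\item For $n\geq2$, $\cU_n$ vanishes if one of its arguments is a linear vector field.
\end{enumerate}
\end{theorem}

The values of $\cU$ do vanish on constants. Indeed, if a graph has a boundary vertex
without incoming edges, its weight is the integral of a top form pulled back from a
configuration space of smaller dimension, and so is zero.

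\section{A splitting of the Fedosov resolution}\label{sec:fedosov}

Fix an affine connection $\nabla$ on $M$. A vector field is \emph{affine} if its local
flow preserves $\nabla$.

Let $\Omega(M,\cT)$ and $\Omega(M,\cD)$ be the spaces of differential forms with values
in the bundles with fibres $\cT$ and $\cD$ associated with the frame bundle. In a chart
$(x^i)$, with induced fibre coordinates $(y^i)$ on $TM$, an element of $\Omega(M,\cD)$
is a finite sum of terms
\[
  a(x,y,\dd x)\,\partial_y^{\alpha_0}\otimes\dots\otimes\partial_y^{\alpha_k},
\]
where the \emph{coefficient} $a$ is a form with values in power series in $y$. The
\emph{order} $\sum_j|\alpha_j|$ is required to be bounded on $M$. In a chart, $\dd$
denotes the de Rham differential in $x$.

For $P$ in $\Tp(M)$ or $\Dp(M)$, let $\tau P$ be the $0$-form whose value at $x$ is the
Taylor expansion of $\exp_x^*P$ at $0\in T_xM$. The map $\tau$ commutes with brackets,
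with $\partial$ and with $\hkr$. For fixed $x$, the series $\tau f(x)$ with
$f\in\mathscr{C}^\infty(M)$ include all polynomials. Hence
\begin{equation}\label{eq:test}
  \text{a fibrewise operator is determined by its values on the sections }\tau f .
\end{equation}

A vector field $X$ acts on $\Omega(M,\cD)$ through the tangent lift of its flow. In a
chart this action is
\[
  \Lie_X=[\dd,\iota_X]+[X^{\lin},\blank],
  \qquad
  X^{\lin}=\frac{\partial X^i}{\partial x^j}\,y^j\partial_{y^i}.
\]

\begin{lemma}\label{lem:B}
In each chart there is a unique $1$-form $B$ with values in fibrewise vector fields such
that $(\dd+B)\tau f=0$ for all functions $f$. It has the following properties.
\begin{enumerate}
\item $B=-\dd x^i\partial_{y^i}+O(y)$, $\;\dd B+\frac12[B,B]=0$, and
  $\dd\tau P+[B,\tau P]=0$ for all $P$.
\item The forms $B$ of two charts differ by a form with values in linear vector fields,
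  and
  \[
    D=\dd+[B,\blank]+\partial
  \]
  is a global differential making $\Omega(M,\cD)$ a DGLA, with $D\tau=\tau\partial$.
\item If $X$ is affine, then
  \begin{equation}\label{eq:cartan}
    \iota_XB=X^{\lin}-\tau X
    \qquad\text{and}\qquad
    [D,\iota_X]=\Lie_X-[\tau X,\blank].
  \end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\phi(x,y)=\exp_x(y)$. By the chain rule, the Taylor expansion in $y$ of
$-(\partial_y\phi)^{-1}\dd\phi$ has the defining property of $B$, and its constant term
is $-\dd x^i\partial_{y^i}$. Uniqueness follows from \eqref{eq:test}. So do the two
equations in \textit{i.)}, since by the Leibniz rule their left-hand sides vanish on the
sections $\tau f$.

A change of chart is linear in $y$. It therefore changes $\dd$ by $[\Gamma,\blank]$,
where $\Gamma$ has values in linear vector fields. By uniqueness it changes $B$ by
$-\Gamma$. Together with \textit{i.)} and $[B,\mu]=0$, this gives \textit{ii.)}.

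The flow of an affine $X$ commutes with the exponential map. Hence
\[
  (\tau X)(\tau f)=\tau(Xf)=\Lie_X\tau f=\iota_X\dd\tau f+X^{\lin}\tau f
  =(X^{\lin}-\iota_XB)\tau f ,
\]
and \eqref{eq:test} gives the first identity of \eqref{eq:cartan}. The second follows
from $[D,\iota_X]=[\dd,\iota_X]+[\iota_XB,\blank]$.
\end{proof}

We use three chart-independent operators acting on the coefficients:
\[
  \delta=\dd x^i\partial_{y^i},\qquad
  \kappa=y^i\iota_{\partial/\partial x^i},\qquad
  \sigma=\text{evaluation at } y=0,\ \dd x=0 .
\]
The image $\cC$ of $\sigma$ consists of the sections of the bundle of fibrewise
operators with constant coefficients. The map $\sigma\tau\colon\Dp(M)\to\cC$ expresses
an operator at each point in the normal coordinates centred there, so it is an
isomorphism. Note also that $\sigma D=\partial\sigma$.

\begin{lemma}\label{lem:split}
Let $K=\kappa\,\Omega(M,\cD)$. Then $\iota_XK\subseteq K$ for every vector field $X$,
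the differential $D$ is injective on $K$, and
\[
  \Omega(M,\cD)=\tau\Dp(M)\oplus K\oplus DK .
\]
\end{lemma}

\begin{proof}
The first claim holds because $\iota_X\kappa=-\kappa\iota_X$. For the others, consider
the maps $\Theta_0,\Theta\colon\cC\oplus K\oplus K\to\Omega(M,\cD)$ given by
\[
  \Theta_0(c,a,b)=c+a-\delta b,
  \qquad
  \Theta(c,a,b)=\tau(\sigma\tau)^{-1}c+a+Db .
\]
We must show that $\Theta$ is bijective. We have $\delta^2=\kappa^2=0$, and
$\delta\kappa+\kappa\delta=p+q$ on coefficients of degree $p$ in $y$ and form degree
$q$. So $\Theta_0$ is bijective: for $\omega$ of this bidegree,
$\Theta_0^{-1}\omega=(\omega,0,0)$ if $p+q=0$, and
$\Theta_0^{-1}\omega=\frac{1}{p+q}(0,\kappa\delta\omega,-\kappa\omega)$ otherwise.

The operator $D+\delta=\dd+\partial+[B+\dd x^i\partial_{y^i},\blank]$ does not lower the
$y$-degree, because $B+\dd x^i\partial_{y^i}$ vanishes at $y=0$. The operator $\kappa$
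raises the $y$-degree, and $\tau(\sigma\tau)^{-1}c-c$ vanishes at $y=0$. Thus
$N=(\Theta-\Theta_0)\Theta_0^{-1}$ raises the $y$-degree, and it does not raise the
order. Therefore $\Theta=(1+N)\Theta_0$ has the inverse
$\Theta_0^{-1}\sum_{j\geq0}(-N)^j$.
\end{proof}

Next we extend $\cU$ multilinearly over differential forms, which is possible by (K1)
and (K2). For $c=\gamma_1\vee\dots\vee\gamma_n$ write
$\tau c=\tau\gamma_1\vee\dots\vee\tau\gamma_n$.

\begin{proposition}\label{prop:W}
The maps
\[
  W_n(c)=\sum_{k\geq0}\frac1{k!}\,\cU_{k+n}(B^{\vee k}\vee\tau c),\qquad n\geq1,
\]
define an $L_\infty$-morphism $W\colon\Tp(M)\to(\Omega(M,\cD),D)$. If $X$ is affine,
then
\begin{equation}\label{eq:insert}
  W_1(X)=\tau X
  \qquad\text{and}\qquad
  \iota_XW_n(c)=-W_{n+1}(X\vee c)\quad\text{for } n\geq1 .
\end{equation}
\end{proposition}

\begin{proof}
The terms with $k>m$ vanish, since $B$ is a $1$-form. By (K2), (K4) and
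Lemma~\ref{lem:B}, the sum does not depend on the chart. In a chart, multilinearity
gives, for $\theta=\dd$ and for $\theta=\iota_X$,
\[
  \theta\,\cU_n(\alpha_1\vee\dots\vee\alpha_n)
  =\sum_j(-1)^{|\alpha_1|+\dots+|\alpha_{j-1}|}\,
  \cU_n(\alpha_1\vee\dots\vee\theta\alpha_j\vee\dots\vee\alpha_n),
\]
with degrees taken after the shift $[1]$, so that $|B|=0$.

The case $\theta=\dd$ shows that $\cU$ is an $L_\infty$-morphism for the differentials
$\dd$ and $\dd+\partial$. By (K3) we have $\cU_*B=B$. Twisting by $B$
(Proposition~\ref{prop:twist}) gives an $L_\infty$-morphism for the differentials
$\dd+[B,\blank]$ and $D$. Its composite with the DGLA morphism $\tau$ is $W$.

The equality $W_1(X)=\tau X$ also follows from (K3). The case $\theta=\iota_X$ gives
\[
  \iota_XW_n(c)=\sum_{k\geq0}\frac1{k!}\,
  \cU_{k+n+1}(\iota_XB\vee B^{\vee k}\vee\tau c).
\]
Substitute $\iota_XB=X^{\lin}-\tau X$. The terms with $X^{\lin}$ vanish by (K4), and the
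remaining ones add up to $-W_{n+1}(X\vee c)$.
\end{proof}

\section{A $\g$-adapted gauge}\label{sec:gauge}

This section is purely algebraic. Let $T$ be a DGLA with zero differential, so that $Q$
lowers the arity by one. Let $(L,D)$ be a DGLA with a sub-DGLA $L_0$ and a graded
subspace $K$, such that $L=L_0\oplus K\oplus DK$ and $D$ is injective on $K$. In
particular,
\begin{equation}\label{eq:rigid}
  a\in K\ \text{ and }\ Da\in L_0\quad\Longrightarrow\quad a=0 .
\end{equation}
Fix an $L_\infty$-morphism $W\colon T\to L$.

\begin{lemma}\label{lem:gauge}
There is a unique map $u\colon\Sym(T[1])\to K$ of degree zero, with $u_0=0$, such that
the endpoint $W^1$ of the gauge flow \eqref{eq:flow} takes values in $L_0$.
\end{lemma}

\begin{proof}
By \eqref{eq:flow}, $W^1_n+Du_n$ depends only on $W$ and $u_1,\dots,u_{n-1}$. Suppose
that these components of $u$ have been chosen so that $W^1_1,\dots,W^1_{n-1}$ take
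values in $L_0$. Let $W'$ be the endpoint obtained with $u_k=0$ for $k\geq n$, and
decompose $W'_n=P+a+Db$ with $P$ valued in $L_0$ and $a,b$ valued in $K$. The
Maurer--Cartan equation
\[
  DW'_n=-W'_{n-1}\circ Q-\tfrac12[W',W']_n
\]
has only arities less than $n$ on its right-hand side. So $DW'_n$, and with it $Da$,
takes values in $L_0$. By \eqref{eq:rigid}, $a=0$. Hence $W^1_n=P+D(b-u_n)$ takes values
in $L_0$ exactly when $u_n=b$.
\end{proof}

The next proposition is the main step. For $X\in T^0$, we extend $\ad_X=[X,\blank]$ to
$\Sym(T[1])$ as a derivation.

\begin{proposition}\label{prop:horizontal}
Let $u$ be as in Lemma~\ref{lem:gauge}. Let $X\in T^0$, let $z\in L_0$ have degree zero,
and let $\iota$ be a derivation of degree $-1$ of the bracket of $L$. Assume that
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\iota L_0=0$ and $\iota K\subseteq K$;
\item $W_1(X)=z$ and $\iota\circ W_n=-W_{n+1}(X\vee\blank)$ for $n\geq1$;
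\item $\big([D,\iota]+[z,\blank]\big)\circ u=u\circ\ad_X$.
\end{enumerate}
Then $W^1_1(X)=z$ and $W^1_{n+1}(X\vee\blank)=0$ for all $n\geq1$.
\end{proposition}

\begin{proof}
The map $c\mapsto X\vee c$ is a coderivation of degree $-1$, and
$Q(X\vee c)+X\vee Qc=\ad_Xc$. Therefore
\[
  If=\iota\circ f-(-1)^{|f|}f(X\vee\blank)
\]
is a derivation of degree $-1$ of the bracket of $\mathrm{Hom}(\Sym(T[1]),L)$, and
\[
  (\hD I+I\hD)f=[D,\iota]\circ f-f\circ\ad_X .
\]
Regard $z$ as an element of $\mathrm{Hom}(\Sym(T[1]),L)$ concentrated in arity zero.
Then (b) reads $IW=z$, and (c) reads $\hD Iu+I\hD u=-[z,u]$.

Put $E^t=IW^t-z$, so that $E^0=0$. Applying $I$ to \eqref{eq:flow} gives
\begin{equation}\label{eq:error}
  \frac{\dd}{\dd t}E^t=-I\hD u-[IW^t,u]+[W^t,Iu]
  =\hD(Iu)+[W^t,Iu]-[E^t,u].
\end{equation}
By (a), the map $Iu$ takes values in $K$, while
\[
  E^1=W^1(X\vee\blank)-z
\]
takes values in $L_0$.

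We show by induction on $n\geq0$ that $(Iu)_n=0$ and $E^t_n=0$. Assume this in all
arities below $n$. Since $u_0=W^t_0=0$ and $Q$ lowers the arity, the arity $n$ part of
\eqref{eq:error} is $\frac{\dd}{\dd t}E^t_n=D(Iu)_n$. Thus
\[
  E^t_n=t\,D(Iu)_n .
\]
At $t=1$, implication \eqref{eq:rigid} gives $(Iu)_n=0$, and then $E^t_n=0$ for all $t$.
We conclude that $E^1=0$, which is the assertion.
\end{proof}

\section{Equivariant formality}\label{sec:formality}

\subsection{Formality adapted to affine vector fields}

We first obtain a statement in which no group appears. It is the global counterpart of
property (K4).

\begin{theorem}\label{thm:affine}
Every affine connection $\nabla$ on $M$ determines an $L_\infty$-morphism
$F\colon\Tp(M)\to\Dp(M)$ with the following properties.
\begin{enumerate}
\item $F_1=\hkr$.
\item Each $F_n$ is multidifferential, and $F$ commutes with restriction to open subsets
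  and with diffeomorphisms preserving $\nabla$.
\item $F_{n+1}(X\vee\blank)=0$ for every affine vector field $X$ and all $n\geq1$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:split} and Proposition~\ref{prop:W}, Lemma~\ref{lem:gauge} applies to
$T=\Tp(M)$, $L=\Omega(M,\cD)$, $L_0=\tau\Dp(M)$ and $W$. Define $F$ by $\tau F=W^1$.

In arity one, $\tau F_1=W_1-Du_1$. We have $\sigma Du_1=\partial\sigma u_1=0$, because
$\sigma K=0$, and $\sigma W_1=\sigma\tau\,\hkr$. Since $\sigma\tau$ is injective, this
proves \textit{i.)}.

The maps $u_n$ and $F_n$ are built recursively from $\tau$, $W$, $D$, brackets and
$\Theta^{-1}$. Each of these commutes with restrictions and with diffeomorphisms
preserving $\nabla$. For each of them, a given $y$-coefficient of the output is a
differential expression in finitely many $y$-coefficients of the inputs. The same is
therefore true of $u_n$ and $F_n$, which proves \textit{ii.)}.

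Let $X$ be affine. Then $u$ commutes with the local flow of $X$, and differentiating
gives $\Lie_X\circ u=u\circ\ad_X$. We apply Proposition~\ref{prop:horizontal} with
$\iota=\iota_X$ and $z=\tau X$. Hypothesis (a) holds by Lemma~\ref{lem:split} and
because $L_0$ consists of $0$-forms. Hypothesis (b) is \eqref{eq:insert}. Hypothesis (c)
is the equivariance just obtained, since $[D,\iota_X]+[\tau X,\blank]=\Lie_X$ by
\eqref{eq:cartan}. This proves \textit{iii.)}.
\end{proof}

It remains to compare our hypothesis with that of \cite{ENST}.

\begin{definition}[\cite{ENST}]\label{def:proj}
A $G$-manifold $M$ is \emph{equivariantly projective} if there are a representation $V$
of $G$ and equivariant bundle maps $j\colon TM\to M\times V$ and
$p\colon M\times V\to TM$ over the identity, with $p\circ j=\mathrm{id}$.
\end{definition}

\begin{proof}[Proof of Main Theorem~\ref{main1}]
If $M$ is equivariantly projective, then $\nabla_XY=p\big(X(jY)\big)$ is an invariant
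connection. Here $jY$ is viewed as a $V$-valued function. If the action is proper, it
preserves a Riemannian metric \cite{Pal}, and hence its Levi-Civita connection.

Now let $\nabla$ be any invariant connection, and take $F$ from
Theorem~\ref{thm:affine}. It is $G$-equivariant by \textit{ii.)}. The vector fields
$\xi_M$ are affine, so \textit{i.)} and \textit{iii.)} give \eqref{eq:adapted}.
\end{proof}

\subsection{Classification of equivariant star products}

Following \cite{EdKS,EKS,ENST}, place $\g^*$ in degree two and consider the DGLAs
\[
  T_\g(M)=(\Sym\g^*\otimes\Tp(M))^G,
  \qquad
  D_\g(M)=(\Sym\g^*\otimes\Dp(M))^G .
\]
Their elements are equivariant polynomial maps on $\g$, and their operations are
pointwise. Both contain the closed element $\lambda\colon\xi\mapsto\xi_M$ of degree two.
It is central: $[\lambda,P](\xi)=\Lie_{\xi_M}P(\xi)=0$, because $\exp(t\xi)$ fixes
$\xi$.

Let $L$ be either of these DGLAs, with differential $D$. Consider the curved
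Maurer--Cartan equation
\begin{equation}\label{eq:curved}
  \hbar^2\lambda+D\Pi+\tfrac12[\Pi,\Pi]=0,\qquad \Pi\in\hbar L^1[[\hbar]] .
\end{equation}
For degree reasons we can write $\Pi=\hbar(\pi-J)$ in $T_\g(M)$, and
$\Pi=(\star-\mu)-\hbar H$ in $D_\g(M)$. Here $\pi$ and $\star$ are invariant, and
$J,H\colon\g\to\mathscr{C}^\infty(M)[[\hbar]]$ are linear and equivariant. Splitting
\eqref{eq:curved} by polynomial degree in $\xi$ gives, respectively,
\begin{align*}
  &\pi\text{ is a formal Poisson structure}, & \xi_M&=\{\blank,J(\xi)\},\\
  &\star\text{ is a star product}, & \Lie_{\xi_M}&=-\tfrac1\hbar[H(\xi),\blank]_\star .
\end{align*}
Equivariance then yields $\{J(\xi),J(\eta)\}=J([\xi,\eta])$ and
$[H(\xi),H(\eta)]_\star=\hbar H([\xi,\eta])$. So the solutions of \eqref{eq:curved} are
exactly the pairs in Main Theorem~\ref{main2}.

The space $L^0$ consists of the invariant vector fields, respectively of the invariant
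differential operators vanishing on constants. The gauge action of
$A\in\hbar L^0[[\hbar]]$ transports both members of a pair by $e^A$. Its orbits are the
equivalence classes in Main Theorem~\ref{main2}.

We need the invariant Hochschild--Kostant--Rosenberg theorem. Explicit homotopies for it
are given in \cite{DESW}, but the following argument suffices here.

\begin{lemma}\label{lem:hkr}
If $G$ preserves $\nabla$, then $\hkr\colon T_\g(M)\to D_\g(M)$ is a quasi-isomorphism.
\end{lemma}

\begin{proof}
The map $\sigma\tau$ identifies $\Dp(M)$ equivariantly with $(\cC,\partial)$. The fibre
of $\cC$ is the complex of constant-coefficient operators, whose cohomology is
identified with $\Lambda\K^m$ by $\hkr$ \cite[Section~4.6.1]{Kon}. Graded by the order,
this complex is a direct sum of finite-dimensional complexes of polynomial
representations of $\mathrm{GL}_m(\mathbb{R})$. By complete reducibility, it has an
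equivariant deformation retraction onto $\Lambda\K^m$. Applied fibrewise, this gives a
$G$-equivariant deformation retraction of $\Dp(M)$ onto $\Tp(M)$. Now tensor with
$\Sym\g^*$ and take invariants.
\end{proof}

\begin{proof}[Proof of Main Theorem~\ref{main2}]
Since $F$ is equivariant, applying it pointwise in $\xi$ gives an $L_\infty$-morphism of
DGLAs $F^\g\colon T_\g(M)\to D_\g(M)$. By \eqref{eq:adapted}, it satisfies
$F^\g_1(\lambda)=\lambda$ and $F^\g_{n+1}(\lambda\vee\blank)=0$ for $n\geq1$.

We remove the curvature by adjoining a primitive of $\lambda$. For $L=T_\g(M)$ or
$D_\g(M)$, let $L^+=L\oplus\K e$, where $e$ is central of degree one and $De=\lambda$.
This is a DGLA because $\lambda$ is closed and central. Extend $F^\g$ to $F^+$ by
\[
  F^+_1(e)=e,\qquad F^+_{n+1}(e\vee\blank)=0\quad\text{for } n\geq1 .
\]
Then $F^+$ is an $L_\infty$-morphism. Indeed, on $e$ its defining equation reads
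$\lambda=F_1^\g(\lambda)$. On a longer product containing $e$, every term vanishes: it
has $e$ inside a bracket, or it has $e$ or $\lambda$ as an argument of a Taylor
coefficient of arity at least two.

By Lemma~\ref{lem:hkr} and the five lemma, $F_1^+$ is a quasi-isomorphism. By
Theorem~\ref{thm:GM}, $F^+_*$ is thus a bijection on gauge equivalence classes.

An element $se+\Pi$, with $s\in\hbar\K[[\hbar]]$, is Maurer--Cartan if and only if
$s\lambda+D\Pi+\frac12[\Pi,\Pi]=0$. Gauge transformations fix $s$ and act on $\Pi$ as
before, and $F^+_*(se+\Pi)=se+F^\g_*\Pi$. The bijection therefore restricts to the
classes with $s=\hbar^2$, and these are the classes of solutions of \eqref{eq:curved}.
\end{proof}

\begin{remark}
Terms of $F^\g_*\Pi$ containing $J$ twice vanish for degree reasons. So the bijection
sends $(\pi,J)$ to
\[
  \star=\mu+\sum_{n\geq1}\frac{\hbar^n}{n!}F_n(\pi^{\vee n}),
  \qquad
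  H(\xi)=\sum_{n\geq0}\frac{\hbar^n}{n!}F_{n+1}\big(J(\xi)\vee\pi^{\vee n}\big).
\]
In particular, for a proper action, every invariant Poisson structure with an
equivariant momentum map $J$ is quantized by an equivariant star product with
$H=J+O(\hbar)$.
\end{remark}

\section*{Outlook}

Two questions are not addressed here. The first is whether, for a suitable Drinfel'd
associator, the morphism of \cite{ENST} is homotopic to ours through $\g$-adapted
morphisms. The second is the compatibility of quantization with reduction conjectured in
\cite{ENST}. Since the morphism of Theorem~\ref{thm:affine} depends only on a
connection, one may try to approach it by comparing an invariant connection on $M$ with
a connection on the reduced space.

\begin{thebibliography}{99}
\footnotesize

\bibitem{BFFLS} F.~Bayen, M.~Flato, C.~Fr{\o}nsdal, A.~Lichnerowicz, D.~Sternheimer,
\emph{Deformation theory and quantization}, Ann. Phys. \textbf{111} (1978), 61--151.

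\bibitem{BDW} H.~Bursztyn, V.~Dolgushev, S.~Waldmann, \emph{Morita equivalence and
characteristic classes of star products}, J. Reine Angew. Math. \textbf{662} (2012),
95--163.

\bibitem{CF} A.~S.~Cattaneo, G.~Felder, \emph{On the globalization of Kontsevich's star
product and the perturbative Poisson sigma model}, arXiv:hep-th/0111028.

\bibitem{DESW} M.~Dippell, C.~Esposito, J.~Schnitzer, S.~Waldmann, \emph{Global
homotopies for differential Hochschild cohomologies}, arXiv:2410.15903.

\bibitem{Dol05} V.~Dolgushev, \emph{Covariant and equivariant formality theorems},
Adv. Math. \textbf{191} (2005), 147--177.

\bibitem{Dol06} V.~Dolgushev, \emph{A formality theorem for Hochschild chains},
Adv. Math. \textbf{200} (2006), 51--101.

\bibitem{DR} V.~Dolgushev, C.~L.~Rogers, \emph{A version of the Goldman--Millson theorem
for filtered $L_\infty$-algebras}, J. Algebra \textbf{430} (2015), 260--302.

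\bibitem{DTT} V.~Dolgushev, D.~Tamarkin, B.~Tsygan, \emph{The homotopy Gerstenhaber
algebra of Hochschild cochains of a regular algebra is formal}, J. Noncommut. Geom.
\textbf{1} (2007), 1--25.

\bibitem{EdKS} C.~Esposito, N.~de~Kleijn, J.~Schnitzer, \emph{A proof of Tsygan's
formality conjecture for Hamiltonian actions}, arXiv:1812.00403.

\bibitem{EKS} C.~Esposito, A.~Kraft, J.~Schnitzer, \emph{The strong homotopy structure
of Poisson reduction}, arXiv:2004.10662.

\bibitem{ENST} C.~Esposito, R.~Nest, J.~Schnitzer, B.~Tsygan, \emph{Quantization of the
momentum map via $\g$-adapted formalities}, arXiv:2502.18295.

\bibitem{Fed} B.~V.~Fedosov, \emph{A simple geometrical construction of deformation
quantization}, J. Differential Geom. \textbf{40} (1994), 213--238.

\bibitem{GM} W.~M.~Goldman, J.~J.~Millson, \emph{The homotopy invariance of the
Kuranishi space}, Illinois J. Math. \textbf{34} (1990), 337--367.

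\bibitem{Kon} M.~Kontsevich, \emph{Deformation quantization of Poisson manifolds},
Lett. Math. Phys. \textbf{66} (2003), 157--216.

\bibitem{KS} A.~Kraft, J.~Schnitzer, \emph{The homotopy class of twisted
$L_\infty$-morphisms}, arXiv:2102.10645.

\bibitem{MN} M.~F.~M\"uller-Bahns, N.~Neumaier, \emph{Some remarks on $\g$-invariant
Fedosov star products and quantum momentum mappings}, arXiv:math/0301101.

\bibitem{Pal} R.~S.~Palais, \emph{On the existence of slices for actions of non-compact
Lie groups}, Ann. of Math. \textbf{73} (1961), 295--323.

\bibitem{RW} T.~Reichert, S.~Waldmann, \emph{Classification of equivariant star products
on symplectic manifolds}, arXiv:1507.00146.

\end{thebibliography}
\end{document}
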